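\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propalpha}[theoremalpha]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\renewcommand{\aa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\nn}{\mathbf n}
\newcommand{\xx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cD}{\mathcal D}
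\newcommand{\cZ}{\mathcal Z}
\newcommand{\Alt}{\bigwedge\nolimits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{A Short Proof of Non-Vanishing for Syzygies of Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bruce's non-vanishing theorem for the syzygies of $\P^{n_1}\times\P^{n_2}$ embedded by $\O(d_1,d_2)$. A class is written down on one coordinate subvariety and detected on a complementary one, by evaluating at the point where the two meet. The argument gives sharper bounds, allows any number of factors, and uses neither Artinian reduction nor a Cohen--Macaulay hypothesis. We also show that in one boundary case the lower endpoint in the original statement has to be raised by one.
\end{abstract}

\maketitle
\setcounter{section}{1}

This paper gives a short proof of the main theorem of \cite{Bru19}, which exhibits long runs of non-zero entries in the rows of the Betti table of a product of two projective spaces. The bounds in that theorem are explicit in each degree of the embedding line bundle. They therefore apply when one degree stays fixed and the other grows, which is the semi-ample situation left open by the asymptotic theorems of Ein and Lazarsfeld \cite{EL12}.

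The number of factors plays no role in our argument. So let $\nn,\dd\in\Z^s_{\geq1}$ and $\bb\in\Z^s_{\geq0}$, and write $\P^{\nn}=\P^{n_1}\times\cdots\times\P^{n_s}$. For vectors we abbreviate $\binom{\cc}{\aa}=\prod_t\binom{c_t}{a_t}$ and $|\aa|=\sum_t a_t$. The space $V=H^0(\P^{\nn},\O(\dd))$ embeds $\P^{\nn}$ in a projective space of dimension $r=\binom{\dd+\nn}{\nn}-1$. The syzygies of $\O(\bb)$ in this embedding are the vector spaces
\[
K_{p,q}(\nn,\bb;\dd)\coloneqq\Tor_p^{\Sym V}\Big(\bigoplus_{j\in\Z}H^0\big(\P^{\nn},\O(\bb+j\dd)\big),\ \K\Big)_{p+q}.
\]
Given $1\leq q\leq|\nn|$, we want to know for which $p$ they are non-zero.

Call $\aa\in\Z^s$ a \textbf{splitting} of $q$ if $\zero\leq\aa\leq\nn$ and $|\aa|=q$. To a splitting we attach the numbers
\[
\alpha(\aa)\coloneqq\binom{\dd+\aa}{\aa}-\binom{\dd-\bb-\one}{\aa},
\qquad
\beta(\aa)\coloneqq r-\binom{\dd+\nn-\aa}{\nn-\aa}+\binom{\nn+\bb}{\nn-\aa}.
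\]

\begin{theoremalpha}\label{thm:main}
Let $1\leq q\leq|\nn|$, and suppose that $d_t>q+b_t$ for every $t$. Then $K_{p,q}(\nn,\bb;\dd)\neq0$ whenever
\[
\min_{\aa}\alpha(\aa)-q\ \leq\ p\ \leq\ \max_{\aa}\beta(\aa)-q,
\]
where $\aa$ runs over the splittings of $q$.
\end{theoremalpha}

For $s=1$ this is the range for Veronese embeddings found in \cite[\S6]{EL12} and \cite[Theorem~2.1]{EEL16}. For $s=2$, discarding the last term of $\alpha$ and of $\beta$ leads to Bruce's bounds.

\begin{corollaryalpha}[cf.\ {\cite[Theorems~A and~C]{Bru19}}]\label{cor:bruce}
Let $s=2$ and $1\leq q\leq|\nn|$, and suppose that $d_1>q+b_1$ and $d_2>q+b_2$. With $(i,j)$ running over the splittings of $q$, put
\begin{align*}
p_-&=\min_{(i,j)}\binom{d_1+i}{i}\binom{d_2+j}{j}-(q+2),\\
p_+&=r-\min_{(i,j)}\binom{d_1+n_1-i}{n_1-i}\binom{d_2+n_2-j}{n_2-j}-(|\nn|+1).
\end{align*}
Then $K_{p,q}(\nn,\bb;\dd)\neq0$ for all $p_-\leq p\leq p_+$, except possibly for $p=p_-$ in the following boundary case:
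\begin{itemize}
\item[$(*)$] every splitting attaining the minimum in $p_-$ is either $(q,0)$ with $d_1=q+b_1+1$, or $(0,q)$ with $d_2=q+b_2+1$.
\end{itemize}
\end{corollaryalpha}

This differs from the statements in \cite{Bru19} in two ways. First, for $\bb\neq\zero$ Bruce imposes two further inequalities to make the section module Cohen--Macaulay, and we do not need them. Second, the exception $(*)$ does not appear there. Without it the statement is false: for $\nn=(1,1)$, $\bb=\zero$, $\dd=(2,2)$ and $q=1$ one has $p_-=0$ and $p_+=2$, while $K_{0,1}=0$ by projective normality. In fact the endpoint fails for every $q$.

\begin{propalpha}\label{prop:endpoint}
Let $q\geq1$ and $N=\binom{2q+1}{q}$. If $\nn=(q,1)$, $\bb=\zero$ and $\dd=(q+1,d_2)$ with $d_2\geq N$, then $p_-=N-(q+2)\leq p_+$ and $K_{p_-,q}(\nn,\zero;\dd)=0$.
\end{propalpha}

For the other parameters satisfying $(*)$ we make no claim about the single group $K_{p_-,q}$. The correction has no effect on the asymptotic results of \cite{Bru19}.

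\begin{example}
When $q=|\nn|$ the interval $[p_-,p_+]$ is empty, but the interval of Theorem~\ref{thm:main} is not. On $\P^1\times\P^1$ with $\bb=\zero$ and $d_1,d_2\geq3$, we get $K_{p,2}\neq0$ for
\[
2d_1+2d_2-2\ \leq\ p\ \leq\ r-2.
\]
These are $(d_1-1)(d_2-1)$ values of $p$. As $d_1\to\infty$ they fill a proportion $1-\frac{2}{d_2+1}$ of the row, which is the exact limit by work of Lemmens \cite{Lem18}.
\end{example}

Bruce's proof adapts the monomial method of Ein, Erman, and Lazarsfeld \cite{EEL16}, which begins with an Artinian reduction. On a product the regular sequence cannot be taken to consist of monomials. Much of \cite{Bru19} is accordingly devoted to deciding which monomials survive in the quotient, by means of two auxiliary gradings and several spectral sequences. Oeding, Raicu, and Sam \cite{ORS19} use a related reduction for Segre embeddings.

We take no quotient. The group $K_{p,q}$ is the $q$-th cohomology of a vector bundle $E$ on $\P^{\nn}$, and a splitting $\aa$ determines coordinate subvarieties $Y\cong\P^{\nn-\aa}$ and $W\cong\P^{\aa}$ meeting in one point. From a suitable set of $p+q$ monomials we write down a section $\sigma$ of $E(\aa)|_Y$ and a map $\tau$ from $E|_W$ to the canonical bundle of $W$. They pair non-trivially at the common point, and this forces $H^q(E)\neq0$. The only inputs are the exactness of Koszul complexes and the cohomology of line bundles on $\P^{\nn}$.

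The ingredients have precedents. That $\P^{\aa}$ and $\P^{\nn-\aa}$ should govern the two bounds is a heuristic of \cite{Bru19}. The map $\tau$ is an instance of the secant construction of \cite[\S3]{EL12}, where syzygies are lifted inductively from hypersurfaces by connecting homomorphisms; see also \cite{Par23}. Chun and Ran \cite{CR16} replaced that induction by a single Koszul resolution, as we do. The section $\sigma$ is a Koszul boundary divided by a common factor, in the manner of Green and Lazarsfeld \cite[Appendix]{Gre84}. Finally, choosing a set of monomials between two nested sets is the device of \cite[Corollary~2.4]{EEL16}, and for $s=1$ our two sets are theirs with $q$ pure powers added. What we add is the restriction to the complementary product $W$. It replaces the ideal sheaves of \cite{EL12,CR16} by a line bundle, and their surjectivity statements by an evaluation at one point.

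In \S\ref{sec:background} we recall the bundle $E$. The non-vanishing criterion is proved in \S\ref{sec:criterion}, and $\sigma$ and $\tau$ are constructed in \S\ref{sec:key}. The three results above are deduced in \S\ref{sec:proofs}.

\section*{Notation}

The ground field $\K$ is arbitrary. Bold letters denote vectors in $\Z^s$, inequalities between them are coordinatewise, and $\one=(1,\ldots,1)$. The coordinates on the $t$-th factor of $\P^{\nn}$ are $x_{t,0},\ldots,x_{t,n_t}$, and $S$ is the $\Z^s$-graded polynomial ring in all of these variables, so that $V=S_{\dd}$. We put $\xx_0^{\cc}=\prod_t x_{t,0}^{c_t}$. A monomial is restricted to a coordinate subvariety by setting the defining variables equal to zero, and zero counts as divisible by every monomial. A factor $\P^0$ of such a subvariety keeps its one homogeneous coordinate.

\section{Background on Koszul Cohomology}\label{sec:background}

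Computing $\Tor$ with the Koszul resolution of $\K$ identifies $K_{p,q}(\nn,\bb;\dd)$ with the cohomology of
\begin{equation}\label{eq:koszul}
\Alt^{p+1}V\otimes S_{\bb+(q-1)\dd}\xrightarrow{\ \partial\ }\Alt^{p}V\otimes S_{\bb+q\dd}\xrightarrow{\ \partial\ }\Alt^{p-1}V\otimes S_{\bb+(q+1)\dd},
\end{equation}
where
\[
\partial(m_0\wedge\cdots\wedge m_k\otimes f)=\sum_{i=0}^k(-1)^i\,m_0\wedge\cdots\wedge\widehat{m_i}\wedge\cdots\wedge m_k\otimes m_if.
\]
For $k\geq0$ the same formula defines a complex of vector bundles on $\P^{\nn}$:
\begin{equation}\label{eq:sheaves}
\cdots\to\Alt^{k+1}V\otimes\O(\bb-\dd)\xrightarrow{\ \partial\ }\Alt^{k}V\otimes\O(\bb)\xrightarrow{\ \partial\ }\Alt^{k-1}V\otimes\O(\bb+\dd)\to\cdots\to\O(\bb+k\dd)\to0.
\end{equation}
Let $E_k\subset\Alt^kV\otimes\O(\bb)$ be the kernel of $\partial$, and let $M$ be the kernel of the evaluation map $V\otimes\O\to\O(\dd)$. The following is standard (cf.\ \cite[\S3]{EL12}).

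\begin{lemma}\label{lem:bundle}
\leavevmode
\begin{enumerate}
\item $E_k=\Alt^kM\otimes\O(\bb)$ is a vector bundle. After restriction to any subvariety, it is both the kernel of the outgoing map and the image of the incoming map in \eqref{eq:sheaves}.
\item If $q\geq1$, then $K_{k-q,q}(\nn,\bb;\dd)\cong H^q(\P^{\nn},E_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The evaluation map is surjective, so locally $V\otimes\O\cong M\oplus\O(\dd)$. Hence \eqref{eq:sheaves} is locally split exact with the stated kernel, which gives (1). The bundles $\O(\bb+j\dd)$ with $j\geq0$ have no higher cohomology. So the part of \eqref{eq:sheaves} starting at $\Alt^kV\otimes\O(\bb)$ is an acyclic resolution of $E_k$. Its global sections in positions $q-1$, $q$, $q+1$ form \eqref{eq:koszul} with $p=k-q$, which gives (2).
\end{proof}

\section{Non-Vanishing via Complementary Subvarieties}\label{sec:criterion}

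In this section and the next, $\aa$ is a fixed splitting of some $q\geq1$. Define
\[
Y\coloneqq\{x_{t,i}=0\text{ for all $t$ and }1\leq i\leq a_t\}\cong\P^{\nn-\aa},
\qquad
W\coloneqq\{x_{t,i}=0\text{ for all $t$ and }i>a_t\}\cong\P^{\aa}.
\]
These meet only in the point $P$ at which all variables other than the $x_{t,0}$ vanish. The $q$ variables defining $Y$ restrict to local coordinates on $W$ at $P$. Let $\omega=\O_W(-\aa-\one)$, the canonical bundle of $W$.

\begin{prop}\label{prop:criterion}
Let $E$ be a vector bundle on $\P^{\nn}$. Suppose there are a section $\sigma\in H^0(Y,E(\aa)|_Y)$ and a homomorphism $\tau\colon E|_W\to\omega$ such that $\tau(\sigma(P))\neq0$ in $\omega(\aa)|_P$. Then $H^q(\P^{\nn},E)\neq0$.
\end{prop}

\begin{proof}
The Koszul complex on the $q$ variables defining $Y$ is an exact sequence
\[
0\to\O\to G^1\to\cdots\to G^q=\O(\aa)\to\O_Y(\aa)\to0,
\]
where $G^j$ is a direct sum of line bundles $\O(\cc)$ with $\zero\leq\cc\leq\aa$ and $|\cc|=j$. It remains exact when tensored with $E$. It also remains exact when tensored with $\omega$, since it then becomes a twist of the Koszul resolution of $P$ in $W$. The composite $E\to E|_W\to\omega$ maps the first of these two exact sequences to the second. Their iterated connecting homomorphisms therefore fit into a commutative square
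\[
\begin{tikzcd}[column sep=3.5em]
H^0\big(Y,E(\aa)|_Y\big)\rar\dar & H^q(\P^{\nn},E)\dar\\
H^0\big(P,\omega(\aa)|_P\big)\rar{\delta} & H^q(W,\omega).
\end{tikzcd}
\]
For $1\leq j\leq q$, each summand $\O_W(\cc-\aa-\one)$ of $G^j\otimes\omega$ has $c_t\geq1$ for some $t$. Its degree on the factor $\P^{a_t}$ then lies between $-a_t$ and $-1$, so by the K\"unneth formula all of its cohomology vanishes. Hence $\delta$ is an isomorphism. The left vertical map sends $\sigma$ to $\tau(\sigma(P))\neq0$, so $\sigma$ has non-zero image in $H^q(\P^{\nn},E)$.
\end{proof}

\section{The Key Case: A Single Splitting}\label{sec:key}

We now apply the criterion to $E_k$. Both $\sigma$ and $\tau$ are obtained by dividing by a monomial.

\begin{theorem}\label{thm:key}
If $\dd\geq\aa+\bb+\one$, then $H^q(\P^{\nn},E_k)\neq0$ for all $\alpha(\aa)\leq k\leq\beta(\aa)$.
\end{theorem}

\begin{proof}
Put $m_0=\xx_0^{\dd}$, and consider its two divisors $h=\xx_0^{\aa+\bb+\one}$ and $u=\xx_0^{\dd-\aa-\bb}$. Define two sets of monomials of degree $\dd$:
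\[
\cD_{\aa}\coloneqq\{m\ :\ h\text{ does not divide }m|_W\},
\qquad
\cZ_{\aa}\coloneqq\{m\neq m_0\ :\ u\text{ divides }m|_Y\}.
\]
Of the $\binom{\dd+\aa}{\aa}$ monomials that are non-zero on $W$, exactly $\binom{\dd-\bb-\one}{\aa}$ are multiples of $h$. Of the $\binom{\dd+\nn-\aa}{\nn-\aa}$ monomials that are non-zero on $Y$, exactly $\binom{\nn+\bb}{\nn-\aa}$ are multiples of $u$. There are $r+1$ monomials in all, so
\[
\#\cD_{\aa}=\alpha(\aa)\qquad\text{and}\qquad\#\cZ_{\aa}=\beta(\aa).
\]
A monomial in $\cD_{\aa}$ is non-zero on $W$ and differs from $m_0$. It therefore involves some $x_{t,i}$ with $1\leq i\leq a_t$, and so vanishes on $Y$. Thus $\cD_{\aa}\subset\cZ_{\aa}$, and we can choose distinct monomials $m_1,\ldots,m_k$ with
\[
\cD_{\aa}\subset\{m_1,\ldots,m_k\}\subset\cZ_{\aa}.
\]

\emph{The section $\sigma$.} On $Y$ each of $m_0,m_1,\ldots,m_k$ is divisible by $u$, so
\[
\sigma\coloneqq\sum_{i=0}^k(-1)^i\,m_0\wedge\cdots\wedge\widehat{m_i}\wedge\cdots\wedge m_k\otimes\frac{m_i|_Y}{u}
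\]
is a section of $\Alt^kV\otimes\O_Y(\aa+\bb)$. Since $u\sigma=\partial(m_0\wedge\cdots\wedge m_k\otimes1)|_Y$, we have $u\,\partial\sigma=0$, and hence $\partial\sigma=0$. By Lemma~\ref{lem:bundle}(1), $\sigma$ is a section of $E_k(\aa)|_Y$.

\emph{The map $\tau$.} Wedge products of monomials give a basis of $\Alt^kV$. Let $\lambda\colon\Alt^kV\to\K$ take the coefficient of $m_1\wedge\cdots\wedge m_k$ in this basis. It induces a map $\lambda\colon E_k|_W\to\O_W(\bb)$, which by Lemma~\ref{lem:bundle}(1) has the same image as
\[
\lambda\circ\partial\colon\Alt^{k+1}V\otimes\O_W(\bb-\dd)\to\O_W(\bb).
\]
Up to sign, the only basis vectors on which $\lambda\circ\partial$ can be non-zero are the $m\wedge m_1\wedge\cdots\wedge m_k$ with $m\notin\{m_1,\ldots,m_k\}$, and there it is multiplication by $m|_W$. Such an $m$ is not in $\cD_{\aa}$, so $h$ divides $m|_W$. We thus obtain a homomorphism
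\[
\tau\coloneqq\lambda/h\colon E_k|_W\to\O_W(-\aa-\one)=\omega.
\]

Finally, $\lambda(\sigma)=m_0/u$, and none of $m_0$, $u$, $h$ vanishes at $P$. Hence $\tau(\sigma(P))\neq0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

The two extrema in Theorem~\ref{thm:main} may come from different splittings, so it remains to see that the corresponding intervals overlap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every splitting $\aa$ of $q$ satisfies $\dd\geq\aa+\bb+\one$. By Theorem~\ref{thm:key} and Lemma~\ref{lem:bundle}(2), $K_{p,q}(\nn,\bb;\dd)\neq0$ whenever $p+q$ lies in one of the intervals $[\alpha(\aa),\beta(\aa)]$.

Let $\aa'$ minimize $\alpha$ and let $\aa$ maximize $\beta$. If $\aa=\aa'$ we are done. Otherwise $a_t<a'_t$ for some $t$, because $|\aa|=|\aa'|$. For this $t$, substitute $x_{t,i+1}$ for $x_{t,i}$ for all $0\leq i\leq a_t$. This sends the elements of $\cD_{\aa}$ to distinct monomials, each involving one of $x_{t,1},\ldots,x_{t,a'_t}$ and so lying in $\cZ_{\aa'}$. Therefore $\alpha(\aa)\leq\beta(\aa')$, and the intervals of $\aa'$ and $\aa$ together cover $[\alpha(\aa'),\beta(\aa)]$.
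\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bruce}]
Since $q\leq|\nn|$, we have $p_+\leq\max\beta-q$. If $\aa=(i,j)$ attains the minimum in $p_-$, then
\[
\alpha(\aa)-q=p_-+2-\binom{d_1-b_1-1}{i}\binom{d_2-b_2-1}{j}.
\]
Both upper entries are at least $q=i+j\geq1$, so the product of binomial coefficients is at least $1$. It equals $1$ only if $i=q=d_1-b_1-1$ or $j=q=d_2-b_2-1$. Thus $\min\alpha-q\leq p_-+1$ always, and $\min\alpha-q\leq p_-$ unless $(*)$ holds. Now apply Theorem~\ref{thm:main}.
\end{proof}

We finish by showing that the exception in Corollary~\ref{cor:bruce} cannot be dropped. Nothing above depends on this.

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
The splittings of $q$ are $(q,0)$ and $(q-1,1)$. As $d_2\geq N\geq q+2$, we find
\[
p_-=N-(q+2)\ \leq\ N(d_2+1)-1-2(q+2)=p_+.
\]
By Lemma~\ref{lem:bundle} we must show that $H^q(\P^q\times\P^1,\Alt^kM)=0$ for $k=N-2$.

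Let $V_1=H^0(\P^q,\O(q+1))$, and let $M_1$ be the kernel of $V_1\otimes\O_{\P^q}\to\O_{\P^q}(q+1)$. It has rank $N-1$ and determinant $\omega_{\P^q}$. The analogous kernel for $\O_{\P^1}(d_2)$ is $\O_{\P^1}(-1)^{\oplus d_2}$. Factoring the evaluation map of $V$ through $V_1\otimes\O(0,d_2)$ gives an exact sequence
\[
0\to\O(0,-1)^{\oplus Nd_2}\to M\to M_1\boxtimes\O_{\P^1}(d_2)\to0.
\]
So $\Alt^kM$ has a filtration whose quotients are direct sums of the bundles $\Alt^jM_1\boxtimes\O_{\P^1}(jd_2+j-k)$ with $0\leq j\leq k$. By the K\"unneth formula it suffices to show, for these $j$, that
\[
H^q\big(\P^q,\Alt^jM_1\big)=0
\qquad\text{and}\qquad
H^{q-1}\big(\P^q,\Alt^jM_1\big)\otimes H^1\big(\P^1,\O(jd_2+j-k)\big)=0.
\]

The first group is Serre dual to $H^0(\P^q,\Alt^{\ell}M_1)$, where $\ell=N-1-j\geq1$. This is the kernel of $\partial\colon\Alt^{\ell}V_1\to\Alt^{\ell-1}V_1\otimes V_1$, which is zero. In the second group, the factor $H^1$ vanishes if $j\geq1$, since $d_2>k$. If $j=0$ and $q\geq2$, then $H^{q-1}(\P^q,\O)=0$. If $j=0$ and $q=1$, then $k=1$ and $H^1(\P^1,\O(-1))=0$.
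\end{proof}

\end{document}
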